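\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,bm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{thm}
\def\ann{\operatorname{Ann}}
\def\depth{\operatorname{depth}}
\def\Ext{\operatorname{Ext}}
\def\Hom{\operatorname{Hom}}
\def\height{\operatorname{ht}}
\def\id{\operatorname{id}}
\def\spec{\operatorname{Spec}}
\def\supp{\operatorname{Supp}}
\def\ge{\geqslant}
\def\le{\leqslant}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\q{\mathfrak{q}}
\def\P{\mathbb{P}}
\def\H{\mathrm{H}}
\def\V{\mathrm{V}}
\def\cm{\mathsf{CM}}
\def\mcm{\mathsf{MCM}}
\def\gor{\mathsf{Gor}}
\def\fid{\mathsf{FID}}
\def\S{\mathsf{S}}
\def\T{\mathsf{T}}

\begin{document}
\title{Openness of loci of modules via the Koszul complex}
\author{Claude}
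\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Kimura's Nagata criterion for finitely generated modules, for each of the properties $\fid$, $\gor$, $\cm$, $\mcm$, $(\S_n)$ and $(\T_n)$, and of his theorem that $\fid$-loci over an acceptable ring are open.
The proof rests on the generic freeness of the Koszul homology of a prime ideal.
It needs neither Bass's conjecture nor spectral sequences, and it treats the last four properties in one argument.
\end{abstract}
\maketitle

\section{Introduction}

In what follows, a ring is commutative and noetherian, and a module is finitely generated unless it is a term of an injective resolution.

Given a module $M$ over a ring $R$ and a property $\P$ of modules over local rings, the \textit{$\P$-locus} of $M$ consists of the primes $\p$ for which the $R_\p$-module $M_\p$ has $\P$.
Nagata \cite{N} showed that the regular locus of $R$ is open as soon as each domain $R/\p$ is regular on a nonempty open set.
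The same criterion is valid for the Cohen--Macaulay property \cite[Theorem 24.5]{Mat}, the Gorenstein property \cite{GM} and Serre's condition $(\S_n)$ \cite{Ta}.
Loci of modules were studied by Grothendieck \cite{G}, Ooishi \cite{O} and Leuschke \cite{L}, and Takahashi \cite{T} proved that the finite injective dimension locus is open when $R$ is excellent.

We are concerned with six properties: finite injective dimension ($\fid$), being Gorenstein ($\gor$), Cohen--Macaulay ($\cm$) or maximal Cohen--Macaulay ($\mcm$), and Serre's conditions $(\S_n)$ and $(\T_n)$.
Our purpose is to give simpler proofs of the two main theorems of Kimura \cite{K1}.
The first one extends Takahashi's theorem.

\begin{thm}[Kimura]\label{main1}
If $R$ is acceptable, or is a homomorphic image of a Gorenstein ring, then every $R$-module has open $\fid$-locus.
\end{thm}

\noindent The second one is about the following form of Nagata's criterion.
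\begin{enumerate}[\rm(NC)$^\ast$:]
\item an $R$-module $M$ has open $\P$-locus provided that, for each $\p\in\supp_R(M)$, the $R/\p$-module $M/\p M$ has $\P$ at all points of some nonempty open subset of $\spec(R/\p)$.
\end{enumerate}

\begin{thm}[Kimura]\label{main2}
The properties $\fid$, $\gor$, $\cm$, $\mcm$, $(\S_n)$ and $(\T_n)$, where $n\ge0$ is any integer, all satisfy {\rm(NC)$^\ast$}.
\end{thm}

For $\fid$, the proof in \cite{K1} invokes \cite[Proposition 2.4]{T}, which is obtained by spectral sequences.
The closest earlier argument to ours is Kimura's later proof \cite[Theorem 2.7]{K2}, which avoids them.
The main difficulty is to make infinitely many modules $\Ext_R^i(R/\p,M)$ vanish by inverting a single element.
In \cite{K2} this is done by appealing to Bass's conjecture (a theorem of Peskine--Szpiro and Roberts) to see that $R_\p$ is Cohen--Macaulay, dividing by a maximal regular sequence, and filtering the quotient by powers of $\p$.
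We retain the plan of that proof, an induction on $i$ followed by a change of rings, whose prototype is in \cite{GM}.
Our contribution is to run the induction on the cycles and boundaries of the Koszul complex on generators of $\p$.
This works over any ring, so Bass's conjecture, the regular sequence and the filtration all become unnecessary.

For $\cm$, $\mcm$, $(\S_n)$ and $(\T_n)$, the proof in \cite[Sections 5 and 6]{K1} uses a filtration lemma, a reduction to height zero, and separate case distinctions for $(\S_n)$.
We derive all four from two inequalities for dimension and depth.
These are weak forms of formulas of Grothendieck \cite[(6.10.6)]{G}, who also applied them to the openness of loci \cite[6.11]{G}.
We prove them directly, again with the Koszul complex.
Only textbook results are used without proof.

Section 2 fixes terminology and contains two elementary lemmas.
Section 3 deals with $\fid$ and proves Theorem \ref{main1}.
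Section 4 deals with $\cm$, $\mcm$, $(\S_n)$ and $(\T_n)$, and Theorem \ref{main2} is deduced in Section 5.

\section{Notation and preliminary lemmas}

This section collects the definitions and standard facts that we need.
From here on, $R$ is a ring and $M$ is an $R$-module.
We write $\P_R(M)$ for the $\P$-locus of $M$, and $\P(R)$ for $\P_R(R)$.
The $i$th Bass number of $M$ at $\p$ is $\mu_R^i(\p,M)=\dim_{\kappa(\p)}\Ext^i_{R_\p}(\kappa(\p),M_\p)$, where $\kappa(\p)=R_\p/\p R_\p$.

\begin{dfn}
Let $(R,\m)$ be local, and let $n$ be a nonnegative integer or $\infty$.
The module $M$
\begin{itemize}
\item is \textit{Cohen--Macaulay} if $\depth M\ge\dim M$, and \textit{maximal Cohen--Macaulay} if $\depth M\ge\dim R$;
\item is \textit{Gorenstein} if $\mu_R^i(\m,M)=0$ for all $i\ne\dim R$;
\item satisfies $(\S_n)$ if $\depth M_\q\ge\min\{n,\height\q\}$ for every prime $\q$;
\item satisfies $(\T_n)$ if $\depth M_\q\ge\min\{n,\dim M_\q\}$ for every prime $\q$.
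\end{itemize}
The zero module has depth $\infty$; it has all these properties, as well as $\fid$.
\end{dfn}

\begin{rmk}\label{facts}
The following facts hold for a nonzero module $M$ over a local ring $(R,\m)$.
\begin{enumerate}[\rm(1)]
\item The infimum and the supremum of the nonempty set $\{i\mid\mu_R^i(\m,M)\ne0\}$ are $\depth M$ and $\id_RM$, respectively \cite[Theorem 1.2.8 and Proposition 3.1.14]{BH}.
\item If $\id_RM<\infty$, then $\dim M\le\id_RM=\depth R$ \cite[Theorem 3.1.17]{BH}.
Together with (1), this shows that $\gor$ is the conjunction of $\fid$ and $\mcm$, and that $R$ is Gorenstein exactly when $\id_RR<\infty$.
\item The properties $\fid$, $\cm$ and $\mcm$ pass to localizations at primes; see \cite[Proposition 3.1.9 and Theorem 2.1.3]{BH}.
In particular, $\mcm$ is the same as $(\S_\infty)$, and $\cm$ is the same as $(\T_\infty)$.
\item For elements $\bm{x}=x_1,\ldots,x_m$ of $\m$, the Koszul homology $\H_i(\bm{x};M)$ satisfies
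$$
\depth M\ge m-\max\{i\mid\H_i(\bm{x};M)\ne0\},
$$
with equality if $\bm{x}$ generates $\m$ \cite[Theorem 1.6.17]{BH}.
\end{enumerate}
We also use that, over any ring, the ideal $(\bm{x})$ annihilates $\H_i(\bm{x};M)$ \cite[Proposition 1.6.5]{BH}.
\end{rmk}

Fix a prime $\p$.
We say that a condition holds for \textit{almost all} $\q\in\V(\p)$ if it holds on a nonempty open subset of $\V(\p)$.
Equivalently, for some $f\in R\setminus\p$ it holds for all $\q\in\V(\p)$ with $f\notin\q$.
Finitely many such conditions hold simultaneously for almost all $\q$.
To prove a statement about the localizations at almost all $\q\in\V(\p)$, we may invert an element of $R\setminus\p$ finitely many times.
We call this \textit{shrinking}.

\begin{lem}\label{free}
Let $\p$ be a prime ideal and $N$ an $R$-module.
\begin{enumerate}[\rm(1)]
\item If $N_\p=0$, then $N=0$ after shrinking.
\item If $\p N=0$, then $N$ is a free $R/\p$-module after shrinking.
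\end{enumerate}
\end{lem}

\begin{proof}
Finite generation gives (1).
For (2), choose a map $(R/\p)^{\oplus r}\to N$ that becomes bijective at $\p$, and apply (1) to its kernel and cokernel.
\end{proof}

The next lemma is the topological Nagata criterion \cite[Theorem 24.2]{Mat}, stated for a set that need not be stable under generalization.
A similar argument occurs in \cite[Theorem 6.1]{K1}.

\begin{lem}\label{top}
Let $G\subseteq\spec(R)$, and assume that for each $\p\in G$, almost all $\q\in\V(\p)$ lie in $G$.
Then the set
$$
G^\circ=\{\p\in\spec(R)\mid\text{every prime contained in $\p$ lies in $G$}\}
$$
is open.
\end{lem}

\begin{proof}
Let $Z$ be the complement of $G$, and let $\V(\p_1),\ldots,\V(\p_r)$ be the irreducible components of its closure $\overline{Z}$.
Suppose that $\p_i\in G$.
Then $\p_i$ has an open neighborhood $W$ which misses the other components and satisfies $W\cap\V(\p_i)\subseteq G$.
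So $W$ misses $Z$, which is impossible as $\p_i\in\overline{Z}$.
Hence every $\p_i$ lies in $Z$, and the complement $\bigcup_{\q\in Z}\V(\q)$ of $G^\circ$ equals $\overline{Z}$.
\end{proof}

\section{The $\fid$-locus of a module}

In this section we compare the $\fid$-locus of $M$ along $\V(\p)$ with the Gorenstein locus of $R/\p$.
The following lemma is the step that replaces Bass's conjecture.

\begin{lem}\label{key}
Let $\p\in\fid_R(M)$.
After shrinking, $\Ext_R^i(R/\p,M)=0$ for all large $i$.
\end{lem}

\begin{proof}
Let $K$ be the Koszul complex on a finite set of generators of $\p$.
Write $Z_j$, $B_j$ and $H_j$ for its cycles, boundaries and homology, so that $B_0=\p$ and $\p H_j=0$.
Put
$$
N=\bigoplus_{j\ge0}(Z_j\oplus B_j).
$$
This module is finitely generated because $K$ is bounded.
Choose $t\ge1$ with $t>\id_{R_\p}M_\p$.
By Lemma \ref{free}, we may assume that $\Ext_R^t(N,M)=0$ and that every $H_j$ is free over $R/\p$.

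Suppose that $\Ext_R^i(N,M)=0$ for some $i\ge1$.
The exact sequences $0\to B_0\to R\to R/\p\to0$ and $0\to Z_{j+1}\to K_{j+1}\to B_j\to0$ give
$$
\Ext_R^{i+1}(R/\p,M)\cong\Ext_R^i(B_0,M)=0,\qquad
\Ext_R^{i+1}(B_j,M)\cong\Ext_R^i(Z_{j+1},M)=0.
$$
Since $Z_j$ is an extension of the free $R/\p$-module $H_j$ by $B_j$, we get $\Ext_R^{i+1}(Z_j,M)=0$ as well.
Thus $\Ext_R^{i+1}(N,M)=0$.
By induction, the displayed equalities hold for all $i\ge t$.
\end{proof}

The equivalence in the next theorem is due to Kimura \cite[Theorem 2.7]{K2}, who also has a related formula for Bass numbers when $R/\p$ is Gorenstein \cite[Lemma 3.1]{K2}.

\begin{thm}\label{bass}
Let $\p\in\supp_R(M)\cap\fid_R(M)$.
For almost all $\q\in\V(\p)$, one has
\begin{equation}\label{formula}
\mu_R^i(\q,M)=\sum_{j}\mu_R^j(\p,M)\,\mu_{R/\p}^{i-j}(\q/\p,R/\p)\quad\text{for all $i$},
\end{equation}
and $\q\in\fid_R(M)$ if and only if $\q/\p\in\gor(R/\p)$.
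\end{thm}

\begin{proof}
Set $A=R/\p$ and $r_j=\mu_R^j(\p,M)$.
Only finitely many $r_j$ are nonzero, and at least one is.
By Lemmas \ref{key} and \ref{free}(2), we may assume that $\Ext_R^j(A,M)\cong A^{\oplus r_j}$ for all $j$.

Let $I$ be an injective resolution of $M$.
Then $J=\Hom_R(A,I)$ is a bounded below complex of injective $A$-modules with $\H^j(J)\cong A^{\oplus r_j}$.
Lifting bases of the cohomology to cocycles gives a quasi-isomorphism $\bigoplus_jA^{\oplus r_j}[-j]\to J$.
So $J$ is an injective resolution of this direct sum.
For $\q\in\V(\p)$ we have $\Hom_R(R/\q,I)\cong\Hom_A(R/\q,J)$, and therefore
$$
\Ext_R^i(R/\q,M)\cong\bigoplus_j\Ext_A^{i-j}(R/\q,A)^{\oplus r_j}.
$$
Localizing at $\q$ yields \eqref{formula}.
Hence $\mu_R^i(\q,M)$ vanishes for all large $i$ if and only if $\mu_A^i(\q/\p,A)$ does.
By (1) and (2) of Remark \ref{facts}, this is the asserted equivalence.
\end{proof}

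\begin{cor}\label{fid}
Assume that for each $\p\in\supp_R(M)\cap\fid_R(M)$, the ring $(R/\p)_\q$ is Gorenstein for almost all $\q\in\V(\p)$.
Then $\fid_R(M)$ is open.
\end{cor}

\begin{proof}
Put $G=\fid_R(M)$, so that $G=G^\circ$ by Remark \ref{facts}(3).
If $\p\in G$, then almost all $\q\in\V(\p)$ lie in $G$, by Lemma \ref{free}(1) when $M_\p=0$ and by Theorem \ref{bass} otherwise.
Now apply Lemma \ref{top}.
\end{proof}

Following Sharp \cite{Sh}, one calls $R$ \textit{acceptable} if it is universally catenary, its local rings have Gorenstein formal fibers, and every finitely generated $R$-algebra has open Gorenstein locus.
Only the last condition matters here.

\begin{proof}[Proof of Theorem \ref{main1}]
We check the hypothesis of Corollary \ref{fid} at an arbitrary prime $\p$.
If $R$ is acceptable, then $\gor(R/\p)$ is open and contains the zero ideal.
If $R$ is a homomorphic image of a Gorenstein ring $S$, write $R/\p=S/P$.
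As $\fid_S(S)=\spec(S)$, Theorem \ref{bass} applied to the $S$-module $S$ shows that $(S/P)_Q$ is Gorenstein for almost all $Q\in\V(P)$.
\end{proof}

\section{The $(\S_n)$-locus and the $(\T_n)$-locus of a module}

In this section we allow $n=\infty$, so that the $\mcm$-locus and the $\cm$-locus are included.
We begin with the two inequalities mentioned in the introduction; compare \cite[(6.10.6)]{G}.

\begin{lem}\label{ineq}
Let $\p\in\supp_R(M)$.
For almost all $\q\in\V(\p)$, one has
\begin{enumerate}[\rm(1)]
\item $\dim M_\q\le\dim M_\p+\dim(R/\p)_\q$, and
\item $\depth M_\q\ge\depth M_\p+\depth(R/\p)_\q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1): Passing to $R/\ann_R(M)$, we may assume that $M=R$.
Put $h=\height\p$, and choose an ideal $\mathfrak{a}$ generated by $h$ elements and having $\p$ as a minimal prime.
Invert an element outside $\p$ that lies in all the other minimal primes of $\mathfrak{a}$.
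Then $\sqrt{\mathfrak{a}}=\p$, and Krull's height theorem gives $\dim R_\q\le h+\dim(R/\mathfrak{a})_\q=h+\dim(R/\p)_\q$ for all $\q\in\V(\p)$.

(2): Let $\bm{x}=x_1,\ldots,x_m$ generate $\p$, and put $t=\depth M_\p$.
By Lemma \ref{free}(2), we may assume that each $H_i=\H_i(\bm{x};M)$ is free over $R/\p$.
For $i>m-t$, Remark \ref{facts}(4) gives $(H_i)_\p=0$, and hence $H_i=0$.

Let $\q\in\V(\p)$, and let $\bm{y}=y_1,\ldots,y_s$ be a maximal $(R/\p)_\q$-regular sequence in $\q R_\q$.
We claim that for $0\le l\le s$,
$$
\H_i(\bm{x},y_1,\ldots,y_l;M_\q)\cong(H_i)_\q/(y_1,\ldots,y_l)(H_i)_\q\quad\text{for all $i$}.
$$
This is clear for $l=0$.
If it holds for some $l<s$, then $y_{l+1}$ acts injectively on all these modules, because $(H_i)_\q$ is free over $(R/\p)_\q$.
The long exact sequence of Koszul homology \cite[Corollary 1.6.13]{BH} then gives the claim for $l+1$.
In particular, $\H_i(\bm{x},\bm{y};M_\q)=0$ for $i>m-t$.
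Remark \ref{facts}(4) now gives $\depth M_\q\ge(m+s)-(m-t)=t+s$.
\end{proof}

\begin{thm}\label{serre}
Let $n$ be a nonnegative integer or $\infty$.
Assume that for each $\p\in\supp_R(M)$, the ring $(R/\p)_\q$ satisfies $(\S_n)$ for almost all $\q\in\V(\p)$.
Then the $(\S_n)$-locus and the $(\T_n)$-locus of $M$ are open.
\end{thm}

\begin{proof}
Put $d(\q)=\dim R_\q$ in the case of $(\S_n)$, and $d(\q)=\dim M_\q$ in the case of $(\T_n)$.
The locus in question is $G^\circ$, where
$$
G=\{\q\in\spec(R)\mid\depth M_\q\ge\min\{n,d(\q)\}\}.
$$
By Lemma \ref{top}, it is enough to show that if $\p\in G$, then almost all $\q\in\V(\p)$ lie in $G$.
When $M_\p=0$, this follows from Lemma \ref{free}(1).
Otherwise we use Lemma \ref{ineq}(2), the hypothesis, and Lemma \ref{ineq}(1) for $R$ or for $M$.
For almost all $\q\in\V(\p)$, they give
\begin{align*}
\depth M_\q&\ge\depth M_\p+\depth(R/\p)_\q\\
&\ge\min\{n,d(\p)\}+\min\{n,\dim(R/\p)_\q\}\\
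&\ge\min\{n,\,d(\p)+\dim(R/\p)_\q\}\ge\min\{n,d(\q)\}.\qedhere
\end{align*}
\end{proof}

\section{The Nagata criterion for modules}

It remains to turn the hypothesis of (NC)$^\ast$ into a hypothesis on the rings $R/\p$.
As in \cite[Section 7]{K1}, generic freeness does this.

\begin{proof}[Proof of Theorem \ref{main2}]
Assume that $M$ satisfies the hypothesis of (NC)$^\ast$ for $\P$, and let $\p\in\supp_R(M)$.
By Nakayama's lemma and Lemma \ref{free}(2), the module $(M/\p M)_\q$ is nonzero and free over $(R/\p)_\q$ for almost all $\q\in\V(\p)$.
A nonzero free module over a local ring has $\P$ if and only if the ring itself has $\P$.
Hence $(R/\p)_\q$ has $\P$, as a module over itself, for almost all $\q\in\V(\p)$.

For $\P=\fid$, these rings are Gorenstein, and Corollary \ref{fid} applies.
For a ring, the conditions $(\S_n)$ and $(\T_n)$ coincide.
So Theorem \ref{serre} settles $\P=(\S_n)$ and $\P=(\T_n)$, and with $n=\infty$ it settles $\P=\mcm$ and $\P=\cm$ by Remark \ref{facts}(3).
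Finally, by Remark \ref{facts}(2), the hypothesis for $\gor$ implies those for $\fid$ and $\mcm$, and therefore $\gor_R(M)=\fid_R(M)\cap\mcm_R(M)$ is open.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BH}
W. Bruns and J. Herzog, \textit{Cohen--Macaulay rings}, revised edition, Cambridge Studies in Advanced Mathematics 39, Cambridge University Press, 1998.
\bibitem{GM}
S. Greco and M. G. Marinari, Nagata's criterion and openness of loci for Gorenstein and complete intersection, \textit{Math. Z.} \textbf{160} (1978), 207--216.
\bibitem{G}
A. Grothendieck, \'El\'ements de g\'eom\'etrie alg\'ebrique IV, Seconde partie, \textit{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{24} (1965), 5--231.
\bibitem{K1}
K. Kimura, Openness of various loci over Noetherian rings, arXiv:2201.11955.
\bibitem{K2}
K. Kimura, Asymptotic behavior of homological invariants of localizations of modules, arXiv:2310.11697.
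\bibitem{L}
G. J. Leuschke, Gorenstein modules, finite index, and finite Cohen--Macaulay type, \textit{Comm. Algebra} \textbf{30} (2002), 2023--2035.
\bibitem{Mat}
H. Matsumura, \textit{Commutative ring theory}, Cambridge Studies in Advanced Mathematics 8, Cambridge University Press, 1989.
\bibitem{N}
M. Nagata, On the closedness of singular loci, \textit{Publ. Math. Inst. Hautes \'Etudes Sci.} \textbf{2} (1959).
\bibitem{O}
A. Ooishi, Openness of loci, P-excellent rings and modules, \textit{Hiroshima Math. J.} \textbf{10} (1980), 419--436.
\bibitem{Sh}
R. Y. Sharp, Acceptable rings and homomorphic images of Gorenstein rings, \textit{J. Algebra} \textbf{44} (1977), 246--261.
\bibitem{Ta}
R. Takahashi, Nagata criterion for Serre's $(R_n)$ and $(S_n)$-conditions, \textit{Math. J. Okayama Univ.} \textbf{41} (1999), 37--43.
\bibitem{T}
R. Takahashi, Openness of FID-loci, \textit{Glasgow Math. J.} \textbf{48} (2006), 431--435.
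\end{thebibliography}
\end{document}
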